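\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate,tikz}

\theoremstyle{plain}
\newtheorem*{thm}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\khr}{\widetilde{Kh}}
\newcommand{\zerosm}[2]{%
 \draw (#1,#2) .. controls +(0,.5) and +(0,.5) .. (#1+1,#2);
 \draw (#1,#2+1) .. controls +(0,-.5) and +(0,-.5) .. (#1+1,#2+1);}
\newcommand{\onesm}[2]{\draw (#1,#2)--(#1,#2+1); \draw (#1+1,#2)--(#1+1,#2+1);}

\title[The stable Khovanov algebra of torus links]{A short proof that the stable Khovanov homology of torus links is a commutative algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Benheddi's theorem that fusion of braid closures makes the stable reduced Khovanov homology of $p$-stranded torus links, with $\bbZ_2$ coefficients, into a bi-graded commutative algebra with unit. The proof rests on one chain homotopy, the birth of a circle between two consecutive crossings. It uses no Reidemeister move, no stabilization theorem and no projector.
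\end{abstract}

\maketitle

\section*{Introduction}

The Khovanov homology \cite{Kh} of the negative torus link $T_{p,q}$ is hard to compute, but Sto\v{s}i\'c \cite{St} showed that it stabilizes as $q$ grows. A conjecture of Gorsky, Oblomkov and Rasmussen \cite{GOR} describes the limit as the homology of a commutative differential algebra. On the other hand, $1$-handles fuse $T_{p,q}$ and $T_{p,r}$ into $T_{p,q+r}$. This raises a question:

\medskip
\emph{Why does fusion pass to the limit, and why is it commutative there?}
\medskip

For the unreduced theory, one answer goes through the categorified Jones--Wenzl projector of Cooper and Krushkal \cite{CK}. Rozansky \cite{Ro} identified it with an infinite torus braid, and Hogancamp \cite{Ho1,Ho2} proved that its endomorphism algebra, which computes the homology of its closure, is commutative up to homotopy. Benheddi \cite{Be} worked directly with diagrams, in the reduced theory over $\bbZ_2$, which is also our setting. He defined \emph{fusion maps}
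\[
\widetilde{\Sigma}^p_{q,r}:\khr(T_{p,q})\otimes\khr(T_{p,r})\longrightarrow\khr(T_{p,q+r}),
\]
and his main theorem reads as follows. Here $\varphi_q$ is the canonical map from $\khr(T_{p,q})$ to the direct limit $\khr(T_{p,\infty})$.

\begin{thm}
Let $p\geq 2$. There is a unique linear map
\[
\widetilde{\Sigma}^p_\infty:\khr(T_{p,\infty})\otimes\khr(T_{p,\infty})\longrightarrow\khr(T_{p,\infty})
\]
such that $\widetilde{\Sigma}^p_\infty\circ(\varphi_q\otimes\varphi_r)=\varphi_{q+r}\circ\widetilde{\Sigma}^p_{q,r}$ for all $q,r$. It has bi-degree $(0,0)$ and makes $\khr(T_{p,\infty})$ a bi-graded, associative and commutative algebra with unit.
\end{thm}

Our proof takes place in the algebra $A=\bigoplus_{q\geq0}\khr(T_{p,q})$, where the maps of the directed system are multiplication by the generator $u$ of $\khr(T_{p,1})$. The only real step is to show that $u$ is central, and this answers both halves of the question. First, the limit is then the quotient algebra $A/(1-u)A$. Second, $ab$ and $ba$ differ by a rotation of the closed braid, and the equality $uc=cu$ says precisely that rotation fixes the multiples of $u$.

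The explicit presentations for $p=2,3,4$ are separate theorems of \cite{Be}, and we do not revisit them.

\subsection*{Outline of the paper}
Section 1 recalls the definitions, in a form that needs no basepoint. Section 2 proves the Main Theorem, then compares the argument with earlier ones and credits its ingredients.

\section{Reduced Khovanov homology}

This section fixes the chain complexes and the directed system. The conventions agree with those of \cite{Be}, and $p\geq2$ is fixed throughout.

\subsection{Background}
To a collection $s$ of $|s|$ disjoint circles in the plane, associate the algebra
\[
\Lambda(s)=\bbZ_2[x_\gamma \mid \gamma\text{ a circle of }s]/(x_\gamma^2).
\]
A $1$-handle move on $s$ induces a linear map, given by one of two rules.
\begin{itemize}
\item If it \emph{merges} $\gamma,\gamma'$ into $\delta$, substitute $x_\delta$ for both $x_\gamma$ and $x_{\gamma'}$.
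\item If it \emph{splits} $\gamma$ into $\delta,\delta'$, substitute $x_\delta$ for $x_\gamma$, then multiply by $x_\delta+x_{\delta'}$.
\end{itemize}
The complex of a diagram $D$ is $C(D)=\bigoplus_s\Lambda(s)$, where $s$ runs over the smoothings of $D$. The differential $d$ is the sum of the handle maps that change one crossing from its $0$-smoothing to its $1$-smoothing.

We quote a single fact, the commutativity of Khovanov's cube \cite{Kh}: \emph{the maps of two $1$-handle moves performed in disjoint discs commute.} It gives $d^2=0$, and it shows that a $1$-handle move on a diagram induces a chain map.

Choose a basepoint on $D$, away from crossings and handles, and let $x_\bullet$ be the variable of the circle through it. By the two rules, multiplication by $x_\bullet$ commutes with handle maps. The \emph{reduced complex} is the subcomplex $x_\bullet C(D)$, and its homology is $\khr(D)$.

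\subsection{Removing the basepoint}
We use a model from \cite[Section 4]{ORS}. Let $R(s)\subset\Lambda(s)$ be the unital subalgebra generated by the sums $x_\gamma+x_{\gamma'}$, and set $R(D)=\bigoplus_sR(s)$.

\begin{lemma}\label{model}
Handle maps preserve $R$, so $R(D)$ is a complex. For any basepoint, multiplication by $x_\bullet$ is an isomorphism of complexes $R(D)\to x_\bullet C(D)$.
\end{lemma}

\begin{proof}
A substitution of variables sends sums to sums, and the extra factor in a split is itself a sum. This proves the first claim. For the second, take $x_\bullet$ and the elements $y_\gamma=x_\gamma+x_\bullet$, for $\gamma\neq\bullet$, as new square-zero variables of $\Lambda(s)$. Then $R(s)$ consists of the polynomials in the $y_\gamma$ alone, so $x_\bullet$ maps it bijectively onto $x_\bullet\Lambda(s)$.
\end{proof}

\subsection{The direct limit}
Call the braid word $\beta=\sigma_1^{-1}\cdots\sigma_{p-1}^{-1}$ a \emph{row}. For $q\geq0$, let $D_q$ be the diagram of $T_{p,q}$ obtained by drawing $\beta^q$ from top to bottom and closing it with $p$ nested arcs on the right. At each crossing, the $1$-smoothing consists of two vertical arcs, so it deletes a letter from the word. The $0$-smoothing consists of a cup and a cap.

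If a smoothing $s$ of $D_q$ has $e$ crossings that are $0$-smoothed, a homogeneous polynomial of degree $m$ in $R(s)$ is given the bi-degree
\begin{equation}\label{degree}
(-e,\ |s|-2m-e-p).
\end{equation}
Under Lemma \ref{model}, this is the usual homological and quantum bi-degree of the reduced complex, shifted by $[0,(p-1)(q-1)]$ as in \cite{Be}. Write $A_q$ for the homology of $R(D_q)$, and set $A=\bigoplus_{q\geq0}A_q$.

The smoothings of $D_{q+1}$ whose top row is $1$-smoothed span a subcomplex of $R(D_{q+1})$, which is a copy of $R(D_q)$. Its inclusion induces a map $i:A_q\to A_{q+1}$ of bi-degree $(0,0)$. The \emph{stable homology} is the direct limit of these maps:
\begin{equation}\label{limit}
\khr(T_{p,\infty})=A\,/\,\{a-i(a)\mid a\in A\}.
\end{equation}
The map $\varphi_q$ is the restriction of the quotient map to $A_q$.

\section{The algebra structure}

In this section we make $A$ into an algebra, show that $i$ is multiplication by a central element, and deduce the Main Theorem.

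\subsection{Definition of the product}
Place $D_q$ above $D_r$, and number the closing arcs of each from the outside. For $j=1,\dots,p$ in turn, join the two $j$th closing arcs by a $1$-handle in the horizontal strip between the braids. The result is $D_{q+r}$, so we obtain a chain map
\[
R(D_q)\otimes R(D_r)\subset R(D_q\sqcup D_r)\longrightarrow R(D_{q+r}).
\]
We write $a\otimes b\mapsto ab$ for the induced product on $A$. Each handle lowers $|s|-2m$ by one, and there are $p$ of them. Hence the bi-degree \eqref{degree} is additive under the product.

\begin{remark}\label{same}
This product is the fusion map $\widetilde{\Sigma}^p_{q,r}$ of \cite{Be}. Indeed, put basepoints on the two outermost closing arcs, with variables $x_\bullet$ and $x'_\bullet$. Our first handle forms the connected sum; let $\mu$ be its map. The fusion map is defined as $x_\bullet a\otimes x'_\bullet b\mapsto x_\bullet\,\mu(a\otimes b)$, followed by the other $p-1$ handles. This is our product, transported by Lemma \ref{model}.
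\end{remark}

The diagram $D_0$ consists of $p$ concentric circles, and so does the smoothing of $D_1$ in which every crossing is $1$-smoothed. In both cases the constant polynomial $1$ is a cycle of bi-degree $(0,0)$. Denote the two classes by $1\in A_0$ and $u\in A_1$.

Carrying the top row of $D_n$ along the closing arcs to the bottom is a planar isotopy from $D_n$ to itself. It permutes the smoothings and their circles, so it induces a linear automorphism $\rho$ of $A_n$, the \emph{rotation}. On $A_0$ we let $\rho$ be the identity.

\begin{lemma}\label{formal}
Let $a\in A_q$ and $b\in A_r$.
\begin{enumerate}[(i)]
\item The product on $A$ is associative, with unit $1$.
\item The class $ua$ (resp.\ $au$) is obtained from $a$ by inserting a $1$-smoothed row at the top (resp.\ bottom). In particular $ua=i(a)$.
\item We have $\rho^q(ab)=ba$.
\end{enumerate}
\end{lemma}

\begin{proof}
Stack three diagrams. The two families of handles lie in disjoint strips, so their maps commute. This is associativity.

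In a product with $1$ or $u$, on either side, each handle merges one of the $p$ concentric circles into a circle of the other factor. The variables of the concentric circles do not occur, so the polynomial of the other factor is unchanged. This completes (i) and proves (ii).

For (iii), fix smoothings of the two braids. The $j$th handle cuts both $j$th closing arcs, and joins the freed bottom end of each braid to the freed top end of the other. This description does not depend on which braid lies above. At every stage of the computations of $ab$ and $ba$, the circles are therefore made of the same arcs of the two smoothed braids, and they undergo the same merges and splits. At the last stage, this matching of circles is the one that moves the top $q$ rows to the bottom, namely $\rho^q$.
\end{proof}

\subsection{Sliding a smoothed row}
We now move a $1$-smoothed row from the top of the braid to the bottom, one crossing at a time.

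\begin{lemma}\label{central}
The element $u$ is central in $A$.
\end{lemma}

\begin{proof}
Fix $q$ and set $N=q(p-1)$. Number the crossings of $D_q$ and of $D_{q+1}$ from the top. The word $\beta^{q+1}$ has period $p-1$, so deleting \emph{any} $p-1$ consecutive letters leaves $\beta^q$. For $0\leq k\leq N$, let
\[
f_k:R(D_q)\longrightarrow R(D_{q+1})
\]
be the inclusion of the subcomplex in which the crossings $k+1,\dots,k+p-1$ are $1$-smoothed. By Lemma \ref{formal}(ii), $f_0$ induces $a\mapsto ua$ and $f_N$ induces $a\mapsto au$. It is thus enough to show that $f_{k-1}$ and $f_k$ are homotopic for $1\leq k\leq N$.

Both maps land in the subcomplex in which the $p-2$ crossings $k+1,\dots,k+p-2$ are $1$-smoothed. This subcomplex is $R(D')$, where $D'$ is $D_q$ with its $k$th crossing $c$ replaced by two consecutive copies $c',c''$. Decompose the vector spaces according to the smoothings of $c$ and of $(c',c'')$:
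\[
R(D_q)=R_0\oplus R_1,\qquad R(D')=R_{00}\oplus R_{10}\oplus R_{01}\oplus R_{11}.
\]
On $R_1$, both maps are the same identification with $R_{11}$. On $R_0$, the map $f_{k-1}$ is the identification with $R_{10}$, and $f_k$ is the identification with $R_{01}$.

\begin{center}
\begin{tikzpicture}[scale=0.75,thick]
\onesm{0}{1}\zerosm{0}{0}
\zerosm{4}{1}\zerosm{4}{0}
\zerosm{8}{1}\onesm{8}{0}
\draw[->,thin] (3.4,1)--(1.6,1) node[midway,above]{$c'$};
\draw[->,thin] (5.6,1)--(7.4,1) node[midway,above]{$c''$};
\node at (0.5,-0.5) {$10$};
\node at (4.5,-0.5) {$00$};
\node at (8.5,-0.5) {$01$};
\end{tikzpicture}
\end{center}

The $00$-smoothing of $(c',c'')$ is the $0$-smoothing of $c$ together with a small extra circle. Define $h:R(D_q)\to R(D')$ to be zero on $R_1$, and to send a polynomial in $R_0$ to the same polynomial in $R_{00}$. We compute $dh+hd$ crossing by crossing.
\begin{itemize}
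\item The handles at crossings other than $c,c',c''$ do not touch the small circle. Their maps commute with $h$ and contribute zero.
\item The handle map at $c$ lands in $R_1$, where $h$ vanishes.
\item For $a\in R_0$, the handles at $c'$ and $c''$ each merge the small circle, whose variable does not occur in $h(a)$, into a neighbour. They send $h(a)$ to $f_{k-1}(a)$ and $f_k(a)$ respectively.
\end{itemize}
Hence $dh+hd=f_{k-1}+f_k$ on $R_0$. On $R_1$ both sides are zero.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By \eqref{limit} and Lemma \ref{formal}(ii),
\[
\khr(T_{p,\infty})=A/(1-u)A.
\]
The element $1-u$ is central and has bi-degree $(0,0)$, so this quotient is a bi-graded associative algebra with unit. Its product satisfies $\varphi_q(a)\varphi_r(b)=\varphi_{q+r}(ab)$, which is the required relation by Remark \ref{same}. The relation determines the product, because the images of the $\varphi_q$ cover the limit.

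It remains to prove commutativity. For any $c\in A_n$, Lemmas \ref{formal}(iii) and \ref{central} give $\rho(uc)=cu=uc$. So $\rho$ fixes every multiple of $u$. For $a\in A_q$ and $b\in A_r$, the same two lemmas now give
\[
uab=\rho^q(uab)=\rho^q\big(a\,(ub)\big)=(ub)\,a=uba.
\]
Since $u=1$ in the quotient, the images of $a$ and $b$ commute.
\end{proof}

\subsection{Comparison with earlier work}
We end by saying what has been removed from the earlier proofs and what has been borrowed.

The proof in \cite{Be} first establishes naturality statements for changes of basepoint, connected sums and the short exact sequence of a crossing. It then builds a map of directed systems from two commutative ladders, and cites Jacobsson \cite{Ja} for associativity. Here the model $R$ replaces the naturality statements, and a quotient by a central element replaces the ladders. Two points also receive no separate argument in \cite{Be}. A row added on top of the lower factor ends up in the middle of the fused braid, so one of the ladders needs the identity $a(ub)=u(ab)$. Moreover, the symmetry of the handles gives $\rho^q(ab)=ba$, so commutativity needs control of $\rho$. Lemma \ref{central} settles both.

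The route through projectors \cite{CK,Ro,Ho1,Ho2} gives further information, such as the action on colored link homology. It requires Reidemeister invariance for tangle complexes, convergence of the infinite twist, the fact that the limit kills turnbacks, and a duality identifying endomorphisms of the projector with its closure. For the statement above, one must then pass to the reduced theory and match the product with the finite fusion maps. None of these steps occurs in our proof.

The fusion maps and the observations in Lemma \ref{formal} are essentially Benheddi's. The complex $R(D)$ is the reduction modulo $2$ of a complex of Ozsv\'ath, Rasmussen and Szab\'o \cite{ORS}, and it is the kernel of Shumakovitch's operator $\nu$ \cite{Sh}. The birth of a circle in a bigon is familiar from the proofs of invariance under the second Reidemeister move \cite{Kh,BN}. Ballinger, Gorsky, Hogancamp and Wang \cite{BGHW} also view connecting maps as multiplication by one element of a graded algebra, for full twists in $y$-ified triply graded homology. What we have not found in the literature is the use of the birth homotopy to make $u$ central, and the deduction of commutativity from centrality and rotation alone.

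\end{document}
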